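\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Wy}{\mathcal W}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\OG}[1]{\mathbf{O}(#1)}
\newcommand{\cod}{\operatorname{codim}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Representations determined by their orbit spaces]{Representations determined by\\the topology of their orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that an irreducible representation of a connected compact Lie group can be recovered, together with the group, from the topology of its orbit space, as soon as its dimension exceeds a fixed polynomial in the dimension of the group. In particular, two such representations with homeomorphic orbit spaces are equivalent. We obtain the same rigidity for large classes of reducible representations.
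\end{abstract}

\maketitle

\section{Introduction}

Let $\rho:G\to\OG V$ be an effective representation of a compact Lie group on a Euclidean space. Its orbit space $X=V/G$ is a metric space stratified by orbit types, in which the principal orbits form an open dense manifold $X_\reg$. We call two representations \emph{equivalent} if a linear isometry conjugates the image of one onto the image of the other; no identification of the groups is given in advance. We call a homeomorphism between orbit spaces \emph{regular} if it maps the regular part onto the regular part. Isometries are regular, as are all homeomorphisms preserving the strata.

Gorodski and Lytchak~\cite{GL} proposed to study representations through the metric spaces $X$, the basic question being how much of $\rho$ survives in the quotient. For small representations, little may be left. The orbit space of a polar representation of a connected group is a Weyl chamber, and the representations classified in~\cite{GL2} share their orbit spaces with finite extensions of tori. We consider the opposite range, which contains all but finitely many effective irreducible representations of any given connected group. In this range nothing is lost, even if one forgets the metric and keeps only the topology.

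\begin{thm}\label{main}
Let $\rho:G\to\OG V$ be an effective irreducible representation of a connected compact Lie group of dimension $d\geq1$, and assume that $\dim V\geq(4d)^{10}$. Let $\tau:H\to\OG W$ be any effective representation of any compact Lie group. Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] The representations $\rho$ and $\tau$ are equivalent.
\item[(b)] The orbit spaces $V/G$ and $W/H$ are isometric.
\item[(c)] There is a regular homeomorphism $V/G\to W/H$.
\item[(d)] The orbit spaces are homeomorphic, and $W/H$ has no strata of codimension $2$, $3$, $4$ or $5$.
\end{enumerate}
\end{thm}

The proviso in~(d) is automatic if $H$ is connected, $\tau$ is irreducible and $\dim W\geq2\dim H(\dim H+6)$; see \lref{codim}. Hence \emph{the homeomorphism type of the orbit space is a complete invariant of the representations in Theorem~\ref{main}.} The implication from~(b) to~(a) settles, for these representations, the uniqueness question~\cite[Question~1.2]{GL}.

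Our second result allows reducible representations and has linear bounds. By the weights of $\rho$ we mean those of $V\otimes\C$.

\begin{thm}\label{second}
Let $\rho:G\to\OG V$ be an effective representation of a connected compact Lie group of dimension $d\geq1$, and let $q$ be the codimension of $X\setminus X_\reg$ in $X$. Then conditions (a)--(d) are equivalent, for every $\tau$ as above, in each of the following cases:
\begin{enumerate}
\item[(i)] Every root of $G$ is a weight of $\rho$, and $q\geq d+15$.
\item[(ii)] $\rho$ has $\nu$ distinct weights, and $q\geq4\nu+8d+2$.
\end{enumerate}
\end{thm}

By \lref{codim}, case~(i) lowers the bound in Theorem~\ref{main} to $14d^2$ whenever the roots are weights. It also covers \emph{every} representation with $\dim V-\dim V^G\geq14d^2$ of a centerless simple group of type $A$, $D$ or $E$. Case~(ii) covers the sum of sufficiently many copies of any effective representation.

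Some lower bound is needed, as polar representations show; we make no claim that ours are optimal. The proviso in~(d) cannot be removed from Theorem~\ref{second}. Indeed, the Hopf map gives a homeomorphism between the orbit spaces of $(\U2,\C^2\oplus m\R^3)$ and $(\SO3,(m+1)\R^3)$ for every $m$. We do not know whether it can be removed from Theorem~\ref{main}.

Earlier reconstruction results mostly use the metric or the smooth structure of $X$. Isometries of orbit spaces without boundary are smooth~\cite{AR}, isometries in the identity component of the isometry group lift to $V$~\cite{Me}, and the lifting of diffeomorphisms is studied in~\cite{Sch}. A linear circle action is determined by the smooth structure of its orbit space~\cite{CD}. On the topological side, the closest result known to us is the classification of weighted projective spaces by Bahri, Franz, Notbohm and Ray~\cite{BFNR}. In Subsection~\ref{roots} we adapt their idea of counting weights by means of local invariants. The classical problem of topological similarity starts from more data, namely one group and an equivariant homeomorphism $V\to W$. The representations are then isomorphic if the group is connected~\cite{Sc}, but not always if it is finite~\cite{CS}.

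Our starting point is that $X_\reg$ approximates the classifying space $BG$. Thus a regular homeomorphism induces an isomorphism $\varphi$ between the algebras of Weyl group invariants of $H$ and $G$, and Novikov's theorem shows that $\varphi$ matches certain power sums of the weights. If we had all of $BG$ at our disposal, the results of~\cite{AM,No} would apply. But $X_\reg$ sees only a finite skeleton, and the main difficulty is to prove that $\varphi$ comes from an isomorphism of maximal tori. When there are few weights, we deduce this from the positivity of a moment problem. When there are many, we deduce it from the singularities of $X$ along the fixed point set of a randomly chosen element of prime order.

\section{Topological arguments}

\subsection{The singular set}\label{singular}
Denote by $q=q(\rho)$ the codimension of $X\setminus X_\reg$ in $X$, and assume $q\geq2$, that is, $X$ has no boundary. Then the principal isotropy group is trivial. Otherwise its fixed point set would carry a representation of smaller dimension with the same orbit space, contrary to~\cite[Proposition~1.1]{GL}.

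A stratum of codimension $m$ in $X$ with isotropy group $K$ has a preimage of codimension $m+\dim K$ in $V$. Hence the set $V_\reg$ of regular points is $(q-2)$-connected, and the classifying map $X_\reg\to BG$ induces isomorphisms on $\pi_i$ and $H^i$ for $i\leq q-2$. By a \emph{slice} at $v\in V$ we mean a small ball $B$ centered at $v$ in the affine normal space to $Gv$. The same statements hold for $B_\reg=B\cap V_\reg$ and the map $B_\reg/G_v\to BG_v$.

\begin{lem}\label{codim}
Let $G$ be connected of dimension $d\geq1$, and let $\rho$ be effective. If $\rho$ is irreducible, or if $G$ is simple and centerless, then
\[ q(\rho)\geq\frac{\dim V-\dim V^G}{2d}-d. \]
\end{lem}

\begin{proof}
In both cases, every non-trivial closed normal subgroup has fixed point set $V^G$. Put $n=\cod V^G$ and let $1\neq g\in G$. If $g$ is central, then $V^g=V^G$. Otherwise there is $\xi\in\Lg$ such that
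\[ \eta=g\xi g^{-1}-\xi=(g-1)\xi g^{-1}+\xi(g^{-1}-1) \]
is non-zero, and $\eta$ has rank at most $2\cod V^g$. The ideal generated by $\eta$ is spanned by at most $d$ conjugates of $\eta$, and their common kernel is $V^G$. Thus $\cod V^g\geq n/2d$ in all cases. There are finitely many orbit types, so $X\setminus X_\reg$ has dimension at most $\dim V-n/2d$, whereas $\dim X\geq\dim V-d$.
\end{proof}

\subsection{Manifold points}
A point of $X$ is a \emph{manifold point} if it has a neighborhood homeomorphic to a Euclidean space.

\begin{lem}\label{manifold}
If $q\geq6$, then every manifold point of $X$ is regular.
\end{lem}

\begin{proof}
Otherwise choose a non-regular manifold point whose isotropy group $K$ is minimal, first in dimension and then in the number of components. Since nearby points are manifold points, $K$ acts freely on the unit sphere $S$ of the non-trivial part of the slice representation. Near our point, $X$ is the product of a Euclidean space and the cone over $S/K$. Hence $S/K$ is an integral homology sphere, of dimension at least $q-1\geq5$. It follows that $H_i(BK;\Z)=0$ for $1\leq i\leq4$.

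If $\dim K>0$, then $K$ is $\U1$, $\SP1$ or the normalizer of $\U1$ in $\SP1$~\cite[III.8.5]{Br}, and $H_2$, $H_4$ or $H_1$ of $BK$, respectively, is non-zero. If $K$ is finite, then it is perfect, hence binary icosahedral by a theorem of Zassenhaus~\cite[Chapter~6]{Wo}. But then $H_3(BK;\Z)=\Z_{120}$.
\end{proof}

In both theorems we have $q\geq d+15$; for Theorem~\ref{main} this follows from \lref{codim}. Therefore (a) implies (b) and~(d). Since $X_\reg$ is the set of points near which $X$ is a Riemannian manifold~\cite[\S2.2]{GL}, (b) implies~(c). Assume~(d). The non-manifold points of $W/H$ form a set of codimension $q>1$, so $W/H$ has no boundary. Thus $q(\tau)\geq6$, and \lref{manifold} gives~(c).

It remains to prove that (c) implies~(a). \emph{From now on $G$ is connected, $q\geq d+15$, and we identify $W/H$ with $X$ by means of a regular homeomorphism.} Then $q(\tau)=q$, so Subsection~\ref{singular} applies to $\tau$ as well.

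\subsection{Classifying spaces}\label{phi}
Let $T$ be a maximal torus of $G$, of dimension $r$, with Lie algebra $\Lt$, character lattice $\Lambda\subset\Lt^*$, roots $\Phi$ and Weyl group $\Wy$. The corresponding objects for $H$ will carry a prime. We identify $\Lambda$ with $H^2(BT;\Z)$, and $H^*(BG;\R)$ with $\R[\Lt]^{\Wy}$. The latter is a polynomial algebra with generators in cohomological degrees $2d_1,\dots,2d_r$. The numbers $2d_i-1$ are the degrees of the rational homotopy of $G$, and their sum is $d$.

For $i\leq q-3$ we have $\pi_i(G)\cong\pi_{i+1}(X_\reg)\cong\pi_i(H)$. Thus $H$ is connected and has no rational homotopy in degrees $d<i\leq d+12$. For a simple group, the degrees of the rational homotopy start at $3$ and increase in steps of at most $12$. Therefore $H$ has no rational homotopy above degree $d$, and it has the same numbers $d_i$ as $G$. In particular, $H$ has rank $r$ and dimension $d$, and $\dim W=\dim V$.

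The generators lie in degrees at most $d+1\leq q-2$. Hence there is a unique isomorphism of graded algebras
\[ \varphi:\R[\Lt']^{\Wy'}\to\R[\Lt]^{\Wy} \]
such that $P$ and $\varphi(P)$ always define the same class in $H^*(X_\reg;\R)$. We say that $\varphi$ is \emph{linear} if there is an isomorphism $A:T\to T'$ such that $\varphi(P)=P\circ A$ for all $P$. Here $A$ also denotes the differential.

\subsection{Pontryagin classes}
For $z\in\Lt\otimes\C$, consider the signed measure
\[ m_z=\sum_\mu\delta_{\mu(z)}-\sum_{\gamma\in\Phi}\delta_{\gamma(z)} \]
on $\C$, where $\mu$ runs over the weights of $\rho$ with multiplicities. Let $P_k(z)$ be its $k$-th moment. We have
\[ TX_\reg\oplus(V_\reg\times_G\Lg)\cong V_\reg\times_GV, \]
so for $k\geq1$ the class $P_k/k!$ is the part of degree $2k$ of the Chern character of $TX_\reg\otimes\C$. By Novikov's theorem, a homeomorphism between smooth manifolds, compact or not, preserves the rational Pontryagin classes~\cite{Nov,KS}. Since also $P_0=P_0'$, we obtain
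\begin{equation}\label{novikov}
\varphi(P'_k)=P_k\qquad\text{for }0\leq2k\leq q-2.
\end{equation}

\subsection{Root systems}
The Weyl group and the lattice do not distinguish $\SO{2n+1}$ from $\SP n$. The group $\pi_4(X_\reg)$ supplies the missing information.

\begin{lem}\label{group}
If $\varphi$ is linear, then $A$ extends to an isomorphism $G\to H$.
\end{lem}

\begin{proof}
A finite linear group is determined by its invariants, so $A$ conjugates $\Wy$ onto $\Wy'$. The space $\Lt$ is the sum of the center of $\Lg$ and the Cartan subalgebras $\Lt_i$ of the simple ideals. The $\Lt_i$ are non-trivial, irreducible and pairwise non-isomorphic $\Wy$-modules. Hence $A$ preserves the centers and, after renumbering, maps $\Lt_i$ onto $\Lt'_i$ by a homothety.

Let $\kappa_i$ be the invariant quadratic form which factors through the projection to $\Lt_i$ and equals $1$ on its short coroots. Then $\varphi(\kappa_i')$ is a positive multiple of $\kappa_i$. The group $\pi_4(BG)=\pi_3(G)$ is freely generated by the homomorphisms $\SU2\to G$ of long roots $\gamma$, one for each simple ideal~\cite{BS}. A class $P\in H^4(BG;\R)$ takes the value $\pm P(\gamma^\vee)$ on such a generator. So the set of values of $\kappa_i$ on $\pi_4(BG)$ is $\Z$, and likewise for $\kappa_i'$. Since $\pi_4(BG)=\pi_4(X_\reg)=\pi_4(BH)$, we deduce $\varphi(\kappa'_i)=\kappa_i$.

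As $A$ preserves reflections and lattices, it maps each coroot to $s$ times a coroot, with $s$ rational. The forms $\kappa_i$, $\kappa'_i$ take values in $\{1,2,3\}$ on the coroots in $\Lt_i$, $\Lt_i'$. Thus $s^2$ is a quotient of two such numbers, and $s=\pm1$. Therefore $A$ is an isomorphism of root data, and the isomorphism theorem for connected compact Lie groups applies.
\end{proof}

\subsection{Local lifts}
We shall need the following form of Fox's uniqueness of completions~\cite{Fox}.

\begin{lem}\label{fox}
Let $p_i:E_i\to Z$, $i=1,2$, be proper maps with finite fibers between locally compact metrizable spaces. Let $E_i^0\subset E_i$ be open and dense, and assume that each point of $E_i$ has a basis of neighborhoods meeting $E_i^0$ in connected sets. Then every homeomorphism $E_1^0\to E_2^0$ over $Z$ extends uniquely to a homeomorphism $E_1\to E_2$ over $Z$.
\end{lem}

\begin{proof}
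Given $e\in E_1$, choose small disjoint neighborhoods of the points of $p_2^{-1}(p_1(e))$. If $O$ is a small neighborhood of $e$, then $O\cap E_1^0$ is mapped into their union, by properness. If $O\cap E_1^0$ is connected, it is mapped into exactly one of them. Thus the map has a limit at $e$, and these limits define a continuous extension. The same applies to the inverse.
\end{proof}

\begin{lem}\label{local}
Let $v\in V$ and $w\in W$ lie over the same point of $X$, and put $K=G_v$, $K'=H_w$. Then $\pi_i(K)\cong\pi_i(K')$ for $i\leq3$. Moreover, there are a slice $B$ at $v$ and an invariant open neighborhood $B'$ of $w$ in a slice at $w$ with the following properties. We have $B/K=B'/K'$, the set $B'_\reg$ is $(q-2)$-connected, and the identity lifts to a homeomorphism $B/K^\circ\to B'/K'^\circ$ which is equivariant for an isomorphism $K/K^\circ\to K'/K'^\circ$.
\end{lem}

\begin{proof}
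Choose slices $B_1$, $B$ at $v$ and $B_1'$, $B_2'$ at $w$ with
\[ B_1/K\subset B_1'/K'\subset B/K\subset B_2'/K'. \]
An inclusion of concentric slices is a homotopy equivalence on regular parts. Hence all three inclusions above are weak homotopy equivalences on regular parts. Let $B'\subset B_2'$ be the preimage of $B/K$. Then $B_\reg$ and $B'_\reg$ are $(q-2)$-connected principal bundles over the same base, which gives the first assertion. Both $B_\reg/K^\circ$ and $B'_\reg/K'^\circ$ are universal coverings of this base, so they are equivariantly homeomorphic. Now apply \lref{fox}.
\end{proof}

\subsection{Finite isotropy groups}
Let $V_\fin$ and $W_\fin$ be the open sets of points with finite isotropy group. A compact Lie group is finite if and only if its $\pi_1$ and $\pi_3$ vanish. By \lref{local}, the two sets have the same image in $X$. The next lemma says that they define the same topological orbifold.

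\begin{lem}\label{bibundle}
There is a topological manifold $Q$ with a $G\times H$-action and equivariant maps $Q\to V_\fin$, $Q\to W_\fin$, such that the first is a principal $H$-bundle, the second is a principal $G$-bundle, and the part of $Q$ over $X_\reg$ is the fiber product $Q_0=V_\reg\times_{X_\reg}W_\reg$.
\end{lem}

\begin{proof}
For $v\in V_\fin$, \lref{local} gives a homeomorphism $f:B\to B'$ which is equivariant for an isomorphism $\theta:K\to K'$. Let $E$ be the quotient of $G\times H\times B$ by the action
\[ k\cdot(g,h,b)=(gk^{-1},h\theta(k)^{-1},kb) \]
of $K$. The maps $[g,h,b]\mapsto gb$ and $[g,h,b]\mapsto hf(b)$ are principal bundles over the tubes $GB$ and $HB'$. Together they give a proper map with finite fibers from $E$ to the part of $V\times_XW$ over $B/K$, and this map identifies the regular part of $E$ with an open subset of $Q_0$. The remaining part of $E$ is a finite union of submanifolds of codimension at least $2$. By \lref{fox}, the spaces $E$ are canonically identified over the overlaps, and they glue to $Q$.
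\end{proof}

We write $t^\mu$ for the value of a character $\mu$ at $t\in T$. We call an element $t\in T$ of finite order \emph{good} if it satisfies:
\begin{enumerate}
\item[(G1)] The numbers $t^\gamma$, for $\gamma\in\Phi\cup\{0\}$, are pairwise distinct.
\item[(G2)] For every non-zero $z\in\Lt$, at least $d+6$ weights $\mu$ of $\rho$ satisfy $t^\mu=1$ and $\mu(z)\neq0$.
\end{enumerate}

\begin{prop}\label{good}
If there is a good element, then $\varphi$ is linear.
\end{prop}

\begin{proof}
Let $t$ be good. By~(G1), its centralizer has identity component $T$ and fixes every root, so it equals $T$. Put $U=V^t\cap V_\fin$. The isotropy algebra of a point of $V^t$ is $\mathrm{Ad}_t$-invariant. By~(G1), its complexification is the sum of a subspace of $\Lt\otimes\C$ and some root spaces. If it contains a root space, then it contains the opposite one, and hence the coroot. So $V^t\setminus U$ is the union of the subspaces $V^t\cap\ker z$, for $0\neq z\in\Lt$. These are finite in number and, by~(G2), have codimension at least $d+6$ in $V^t$. Thus $U$ is $(d+4)$-connected.

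For $x\in Q$ over $U$, there is a unique $h\in H$ such that $(t,h)$ fixes $x$. This element depends continuously on $x$, and its order divides that of $t$. Such elements fill finitely many conjugacy classes, so the class of $h$ is constant. Pick $t'\in T'$ in this class, let $Z'$ be its centralizer, and let $R\subset Q$ be the fixed point set of $(t,t')$. Then $T\times Z'$ acts on $R$, and $R\to U$ is a principal $Z'$-bundle. The same argument, with the roles of $G$ and $H$ exchanged, shows that $R$ is a principal $T$-bundle over a union $U'$ of connected components of $W^{t'}\cap W_\fin$.

We claim that $U'$ is $4$-connected. First,
\[ \dim W^{t'}=\dim U'=\dim V^t+\dim Z'-r\geq\dim V^t. \]
The set $S=\overline{U'}\setminus U'$ is closed, semialgebraic and disjoint from $W_\fin$. Its image in $X$ lies in the image of $V^t$, since the latter is closed, and hence in the image of $V^t\setminus U$. The orbits of $H$ have dimension at most $d$, so
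\[ \dim S\leq\dim V^t-(d+6)+d\leq\dim W^{t'}-6. \]
Thus $W^{t'}\setminus S$ is $4$-connected. As $U'$ is open and closed in this set, the claim follows.

Now $\pi_i(Z')\cong\pi_i(R)\cong\pi_i(T)$ for $i\leq3$. So $Z'$ is connected with $\pi_3(Z')=0$, and therefore $Z'=T'$. The isomorphisms
\[ \Lambda'=H^2_{T'}(U';\Z)=H^2_{T\times T'}(R;\Z)=H^2_T(U;\Z)=\Lambda \]
define an isomorphism $A:T\to T'$. By construction, $P$ and $P\circ A$ define the same class in $H^*_{T\times T'}(R;\R)$, for every $P\in\R[\Lt']$.

Let $P$ be a generator of $H^*(BH;\R)$, of degree $i\leq d+1$. Since $V_\fin$ and $V_\reg$ are both $(q-2)$-connected, the restriction
\[ H^i_{G\times H}(Q;\R)\to H^i_{G\times H}(Q_0;\R)=H^i(X_\reg;\R) \]
is an isomorphism. Hence $P$ and $\varphi(P)$ agree in $H^i_{G\times H}(Q;\R)$, and therefore in $H^i_{T\times T'}(R;\R)$. This last group equals $H^i_T(U;\R)=H^i(BT;\R)$. Thus $\varphi(P)=P\circ A$.
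\end{proof}

\section{The reconstruction}

We keep the assumptions of the previous section. We first prove Theorem~\ref{second}, and then deduce Theorem~\ref{main} by distinguishing cases according to the set of weights.

\subsection{Representations containing the roots}\label{roots}
Assume that every root $\gamma$ is a weight. By the representation theory of $\SU2$, a root vector of $\gamma$ maps the zero weight space onto the weight space of $\gamma$. In particular, it does not annihilate $V^T$. The isotropy algebra of a generic $v\in V^T$ thus contains $\Lt$ and no root space, so $G_v^\circ=T$.

Apply \lref{local} at $v$. The group $K'^\circ$ has $\pi_3=0$ and $\pi_1=\Z^r$, so it is a maximal torus, which we may take to be $T'$. We identify $B/T$ with $B'/T'$, and denote the regular part by $Z$. The isomorphisms $\Lambda'=H^2(Z;\Z)=\Lambda$ define $A:T\to T'$. Over $Z$, the pull-backs of the bundles $V_\reg$ and $W_\reg$ reduce to $B_\reg$ and $B'_\reg$. Therefore $\varphi(P)$ and $P\circ A$ define the same class in $H^*(Z;\R)$. This algebra agrees with $H^*(BT;\R)$ up to degree $q-2$, so $\varphi$ is linear. By \lref{group}, we may identify $H$ with $G$ so that $A$ is the identity.

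It remains to compare the slice representations $N$ and $N'$ of $T$. If $b\in B$ has isotropy group $D$ in $T$, then the orbit $Tb$ has a basis of neighborhoods in $B/T$ whose regular parts have second integral cohomology $H^2(BD;\Z)=\mathrm{Hom}(D,\U1)$. Hence $\mu\in\Lambda$ is trivial on $D$ if and only if its class in $H^2(Z;\Z)$ vanishes on the regular part of some neighborhood of $Tb$. So corresponding orbits in $B$ and $B'$ have the same isotropy group in $T$.

For a closed subgroup $D\subset T$, let $\hat D$ be the smallest isotropy group containing it. The set of orbits fixed by $D$ has dimension $\dim N^D-\dim T/\hat D$, and similarly for $N'$. Thus $\dim N^D=\dim N'^D$ for all $D$. For $\mu\neq0$, the number $\dim N^{\ker\mu}$ is the sum of the multiplicities of the weights $k\mu$, $k\in\Z$. Since opposite weights have equal multiplicities, these numbers and $\dim N^T$ determine all multiplicities. Hence $N\cong N'$. As $T$-modules, $V=N\oplus\Lg/\Lt$ and $W=N'\oplus\Lg/\Lt$, so $\rho$ and $\tau$ are equivalent. This proves case~(i) of Theorem~\ref{second}.

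\subsection{Few weights}\label{few}
Put $s=\nu+2d$ and assume $q\geq4s+2$. For $a\in\Lt'$, there is $z\in\Lt\otimes\C$ such that $\varphi(P)(z)=P(a)$ for all $P$. We then say that $z$ and $a$ are \emph{related}. By~\eqref{novikov}, the measures
\[ \omega=m'_a+\sum_{\gamma\in\Phi'}\delta_{\gamma(a)}\qquad\text{and}\qquad\sigma=m_z+\sum_{\gamma\in\Phi'}\delta_{\gamma(a)} \]
have the same moments up to order $2s$. The first is a positive measure on $\R$, and the second is supported on a set $S\subset\C$ of at most $s$ points. Let $p$ be the monic polynomial with simple zeros at $S$, and let $\bar p$ have the conjugate coefficients. Then
\[ \int|p|^2\,d\omega=\int p\bar p\,d\sigma=0, \]
so $\omega$ is supported on $S$ too. A measure on $S$ is determined by its first $s$ moments. Hence
\begin{equation}\label{measures}
m_z=m'_a\qquad\text{whenever $z$ and $a$ are related.}
\end{equation}

Let $\Omega_0\subset\Lambda$ be the set of non-zero weights which have non-zero multiplicity in the virtual representation $V-\Lg$. This set generates $\Lambda$. Indeed, an element $t\neq1$ of $T$ annihilated by $\Omega_0$ would have $\cod V^t\leq d<q$, although $V^t$ consists of non-regular points. Likewise $\Omega_0'$ generates $\Lambda'$. Choose a basis $\beta_1,\dots,\beta_r$ of $\Lt'^*$ in $\Omega'_0$.

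If $a$ is generic, then each $\beta_i(a)$ lies in the support of $m'_a$. By~\eqref{measures}, $\beta_i(a)=\mu_i(z)$ for some weights or roots $\mu_i$ of $G$. So $a=Az$, where $A$ belongs to a fixed finite set of real linear maps. The points $z$ related to generic $a$ form a Zariski dense subset of $\Lt\otimes\C$, because the quotient maps by the Weyl groups are finite and surjective. Therefore one of these maps $A$ satisfies $\varphi(P)=P\circ A$ for all $P$. It is invertible, since all invariants of positive degree of $\Wy$ vanish on its kernel.

Now~\eqref{measures} gives $m_z=m'_{Az}$ for all $z\in\Lt$. Hence $A^*$ maps $\Omega_0'$ onto $\Omega_0$, preserving virtual multiplicities, and thus maps $\Lambda'$ onto $\Lambda$. So $\varphi$ is linear. By \lref{group}, $A$ extends to an isomorphism $G\to H$, under which $\rho$ and $\tau$ have the same weights. This completes the proof of Theorem~\ref{second}.

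\subsection{Reformulation}\label{reformulation}
Henceforth $\rho$ is as in Theorem~\ref{main}. Then $G$ is not abelian, so $d\geq3$, and \lref{codim} gives
\begin{equation}\label{large}
q>500000\,d^9.
\end{equation}
The complexification $V\otimes\C$ is either an irreducible module $V_\lambda$ or a sum $V_\lambda\oplus V_\lambda^*$. Let $\lambda$ be the highest weight and $\Omega$ the set of weights of $V_\lambda$. Since $\rho$ is effective, the orbit $\Wy\lambda$ spans $\Lt^*$.

\begin{lem}\label{casimir}
If $\varphi$ is linear, then $\rho$ and $\tau$ are equivalent.
\end{lem}

\begin{proof}
Identify $H$ with $G$ by \lref{group}. By~\eqref{novikov}, for $\xi\in\Lg$ and $k\leq2d+2$, the power $\xi^k$ has the same trace on $V$ and $W$. These powers span the elements of degree at most $2d+2$ in the complex enveloping algebra, so the same holds for all such elements.

The center of the enveloping algebra is generated in degrees at most $(d+1)/2$, and it separates the irreducible representations of $G$. Suppose that $W\otimes\C$ has an irreducible summand $E$ other than $V_\lambda$ and $V_\lambda^*$. Then there are central elements $u_1$, $u_2$ of degree at most $(d+1)/2$, both non-zero on $E$, such that $u_1$ vanishes on $V_\lambda$ and $u_2$ on $V_\lambda^*$. Put $u=u_1u_2$ and let $u^*$ be its formal adjoint. Then $u^*u$ has degree at most $2d+2$, trace zero on $V$ and positive trace on $W$, a contradiction. Thus $W$ is a multiple of $V$, and it has the same dimension.
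\end{proof}

If $|\Omega|\leq26000\,d^9$, then $\nu\leq52000\,d^9$, and Subsection~\ref{few} applies by~\eqref{large}. In view of Proposition~\ref{good} and \lref{casimir}, it now suffices to find a good element under the assumption
\begin{equation}\label{manyweights}
|\Omega|>26000\,d^9.
\end{equation}

Let $p\geq d^2$ be a prime, and choose $t\in T$ uniformly at random among the solutions of $t^p=1$. Then $t^\mu$ depends only on the class of $\mu$ in $\Lambda/p\Lambda$. If this class is non-zero, $t^\mu$ is uniformly distributed among the $p$-th roots of unity, and linearly independent classes give independent values. The difference of two distinct elements of $\Phi\cup\{0\}$ takes a non-zero value of modulus at most $6$ on some coroot, so its class is non-zero. There are at most $\binom d2$ pairs of such elements. Hence \emph{(G1) fails with probability less than $1/2$.}

To arrange~(G2), we distinguish two cases according to the size of
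\[ b=\max_{\gamma\in\Phi}\lambda(\gamma^\vee). \]

\subsection{Long strings}
Assume $b\geq7d^3$. Choose a prime $p$ with $d^2\leq p\leq2d^2$, and any $t$ of order $p$ satisfying~(G1). Given $0\neq z\in\Lt$, there is $\mu\in\Wy\lambda$ with $\mu(z)\neq0$, and a root $\gamma$ with $\mu(\gamma^\vee)=b$. Then $\mu-j\gamma$ is a weight for $0\leq j\leq b$. Since $t^\gamma$ is a primitive $p$-th root of unity, at least $\lfloor(b+1)/p\rfloor\geq d+7$ of these weights are trivial at $t$. At most one of them vanishes on $z$. So $t$ is good.

\subsection{Short strings}
Assume $b<7d^3$. Choose a prime $p$ with $14d^3\leq p\leq28d^3$. The difference of two distinct elements of $\Omega$ lies in the root lattice, and takes a non-zero value of modulus at most $2b<p$ on some coroot. Hence $\Omega$ injects into $\Lambda/p\Lambda$.

We first claim that, for $0\neq z\in\Lt$, at least $|\Omega|/2r$ elements of $\Omega$ do not vanish on $z$. The span of $\Wy z$ contains either a non-zero central vector or one of the subspaces $\Lt_i$. No element of $\Omega$ vanishes on a non-zero central vector. At most half of them vanish on $\Lt_i$, because $\Omega$ is the product of the sets of weights of the tensor factors of $V_\lambda$, and each simple ideal acts non-trivially. Since the span of $\Wy z$ has a basis of at most $r$ conjugates of $z$, the claim follows.

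Put $m=16pd$. By~\eqref{manyweights} we have $pmr<|\Omega|/2r$. Suppose that fewer than $mr$ weights have been selected. The lines they span in $\Lambda/p\Lambda$, together with the zero class, contain at most $pmr$ elements of $\Omega$. By the claim, we can select a further weight outside these lines and outside any prescribed hyperplane of $\Lt^*$. In this way we obtain disjoint bases $\Omega_1,\dots,\Omega_m\subset\Omega$ of $\Lt^*$, whose $mr$ elements are pairwise linearly independent modulo $p$. In what follows, $\mu$ runs over these elements.

Next we put these vectors in almost isotropic position, by the method of Barthe and Forster~\cite{Ba,Fo}. Fix a basis of $\Lt^*$ and consider the function
\[ F(x)=\log\det\Bigl(\sum_\mu e^{x_\mu}\,\mu\otimes\mu\Bigr)-\frac1m\sum_\mu x_\mu \]
of real variables $x_\mu$. For each $j$, the first term is at least $\sum_{\mu\in\Omega_j}x_\mu$ plus a constant. Averaging over $j$, we see that $F$ is bounded below. So there is a point $x$ where all partial derivatives are at most $1/m$. Put $u_\mu=e^{x_\mu/2}\mu$, and give $\Lt^*$ the inner product in which $\sum u_\mu\otimes u_\mu$ is the identity $I$. Then $\partial F/\partial x_\mu=|u_\mu|^2-1/m$. Hence
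\[ |u_\mu|^2\leq\frac2m\qquad\text{and}\qquad\sum_\mu|u_\mu|^2=r. \]

Consider now the random symmetric operator
\[ S=\sum_{\mu:\;t^\mu=1}u_\mu\otimes u_\mu. \]
The events $t^\mu=1$ have probability $1/p$ and are pairwise independent. Thus $S$ has expectation $I/p$ and, in the Hilbert--Schmidt norm,
\[ \mathbf E\,\|S-I/p\|^2\leq\frac1p\sum_\mu|u_\mu|^4\leq\frac{2r}{pm}. \]
By Chebyshev's inequality, $\|S-I/p\|\geq1/2p$ has probability at most $8pr/m\leq1/2$. Therefore some $t$ satisfies both~(G1) and $S\geq I/2p$. For this $t$ and every unit vector $z\in\Lt$, the sum of $u_\mu(z)^2$ over the weights with $t^\mu=1$ is at least $1/2p$, while each term is at most $2/m$. So at least $m/4p=4d\geq d+6$ terms are non-zero, and $t$ is good. This completes the proof of Theorem~\ref{main}.

\end{document}
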